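\documentclass{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mnat}{\mathrm{M}^{\natural}}
\newcommand{\quo}{\twoheadrightarrow}
\newcommand{\cv}{\mathbin{\square}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Stable factorization of quotients]{Stable factorization and realizability of quotients of M-convex functions}
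\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quotient of valuated matroids need not factor into elementary quotients. We determine what remains of this failure after convolution with a common M-convex function. For rational values, the only obstruction is a monodromy class in the first cohomology of explicit posets. When it vanishes, the quotient even becomes the tropicalization of a flag of linear spaces. In particular, every rational valuated flag matroid with uniform support is stably realizable. For real values there is a second, dynamical obstruction, which we determine in corank two. It yields a line segment of quotients whose stably realizable points are exactly its rational points. It also shows that Higgs factorization is restored neither by dilation nor by passing to polyhedral functions of real variables.
\end{abstract}

\subjclass[2020]{05B35, 14T15, 52B40, 90C27}
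\keywords{discrete convex analysis; matroid quotients; valuated flag matroids; Higgs factorization; realizability}

\maketitle

\section{Introduction}

A \emph{matroid quotient} records what a linear map does to a configuration of vectors. Higgs~\cite{Higgs} proved that every quotient factors into \emph{elementary} ones, which lower the rank by one, and that it consists of a deletion and a contraction of one larger matroid. For \emph{valuated matroids}~\cite{DW}, a quotient is an inclusion of tropical linear spaces~\cite{BEZ}, and a factorization is a completion of this inclusion to a flag.

Brandenburg, Loho and Smith~\cite{BLS} developed quotients in Murota's discrete convex analysis~\cite{Murota}. Factorization persists for M-convex sets. For \emph{M-convex functions} they introduced a hierarchy of four notions of quotient, which agree in the elementary case. The strongest asks that the two functions be the top and bottom layers of an $\Mnat$-convex function. Whether all quotients factor was raised in various forms in \cite{BLS,JL,Wang}. Eur~\cite{Eur} recently showed that they do not, by giving integer-valued valuated matroids of ranks $2$ and $4$, with uniform support, that admit no valuated matroid of rank $3$ between them.

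This leaves open what obstructs factorization. M-convex functions with bounded domain form a cancellative monoid under convolution, and convolving two functions with a third neither creates nor destroys a quotient. We say that a property holds \emph{stably} if it holds after such a convolution, and we ask which obstructions survive.

\subsection*{Overview of main results}
We solve the stable factorization problem for rational quotients of every corank (Theorem~\ref{thm:main}). There is exactly one obstruction, a \emph{monodromy} class, and it is also the only obstruction to stable realizability. It vanishes for uniform supports (Corollary~\ref{cor:flags}), so Eur's quotient stably comes from a flag of linear spaces. In general it does not vanish (Example~\ref{ex:monodromy}).

Rationality is essential. We construct a quotient with uniform support that contains an irrational rotation of a circle, and that no convolution or dilation can make factor (Theorem~\ref{thm:arithmetic}). In corank two we obtain a criterion for all real values (Theorem~\ref{thm:leaves}). We do not obtain a comparable criterion for irrational quotients of higher corank, nor for factorization without stabilization.

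\subsection{An instructive example: hyperplanes and min-max functions}\label{sec:example}

Fix a finite set $E$ and a valued field $\K$ with value group $\R$ and infinite residue field. A map $\phi\colon V\to E$ from a finite set and a subspace $L\subseteq\K^V$ with Pl\"ucker coordinates $L_B$ give the M-convex function
\[
f_L(x)=\min\{\val L_B \mid |B\cap\phi^{-1}(i)|=x_i \text{ for all } i\in E\}.
\]
A sequence of functions is \emph{realizable} if, up to additive constants, it arises in this way from a flag of subspaces.

The \emph{conjugate} of $f$ is $f^\bullet(p)=\sup_x(\langle p,x\rangle-f(x))$ for $p\in\R^E$. A \emph{tropical linear form} is a function $\max_{i\in A}(p_i+c_i)$ with $\emptyset\ne A\subseteq E$. A \emph{min-max function} is a minimum of finitely many such forms. We call $f$ \emph{transversal} if it is M-convex and $f^\bullet$ is a constant plus a sum of tropical linear forms.

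Let $\ell_a=\max_{i\in A_a}(p_i+c_{ai})$ for $a=1,\dots,m$. Put $V=\{(a,i)\mid i\in A_a\}$ and $\phi(a,i)=i$. Let $w_a\in\K^V$ have an entry of valuation $-c_{ai}$ at $(a,i)$ for each $i\in A_a$, and zeros elsewhere. Consider
\[
L=\operatorname{span}(w_1,\dots,w_m)\ \supset\ L'=\Bigl\{\sum_a\lambda_aw_a\Bigm|\sum_a\lambda_a=0\Bigr\}.
\]
A nonzero Pl\"ucker coordinate of $L$ is, up to sign, a product of one entry from each $w_a$. For $L'$, one of the $w_a$ is left out. Hence
\begin{equation}\label{eq:hyperplane}
f_L^\bullet=\sum_a\ell_a,\qquad f_L^\bullet-f_{L'}^\bullet=\min_a\ell_a .
\end{equation}
Thus transversal functions are realizable, and every min-max function is the difference of the conjugates of a realizable elementary quotient. This is a valued version of the standard secret sharing scheme for a monotone Boolean formula~\cite{BL}.

\subsection{Quotients and gap functions}

We call an M-convex function \emph{bounded} if its effective domain is finite, and \emph{coercive} if its conjugate is finite everywhere. The convolution $(f\cv k)(x)=\inf_y(f(y)+k(x-y))$ has conjugate $f^\bullet+k^\bullet$. The $N$-fold convolution $f^{\square N}$ is the $N$-th \emph{dilate} of $f$.

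\begin{definition}
The \emph{gap function} of two coercive M-convex functions $f,g$ is $D=f^\bullet-g^\bullet$. We write $f\quo g$, and call this a \emph{quotient} of \emph{corank} $\rk f-\rk g$, if $D$ is nondecreasing in every variable. A \emph{flag} is a chain of quotients. It is \emph{consecutive} if all its steps have corank one.
\end{definition}

For bounded functions this agrees with the exchange property of \cite{BEZ,BLS}; see Lemma~\ref{lem:gap}. For a bounded quotient and $X\subseteq E$, put
\[
\rho(X)=\max_{x\in\dom f}x(X)-\max_{y\in\dom g}y(X),
\qquad \cP_j=\{X\subseteq E\mid\rho(X)=j\},
\]
where $x(X)=\sum_{i\in X}x_i$. For valuated matroids, $\rho$ is the difference of the two rank functions. We order $\cP_j$ by inclusion. In Section~\ref{sec:monodromy} we define a \emph{monodromy class} $\omega_j\in H^1(\cP_j;\R)$ in the cohomology of its order complex.

\subsection{Main Theorem on stable factorization}

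\begin{theorem}\label{thm:main}
Let $f\quo g$ be a quotient of bounded M-convex functions of corank $d\geq1$. Consider the following statements.
\begin{enumerate}
\item\label{it:top} (top and bottom) For some bounded M-convex $k$, the functions $f\cv k$ and $g\cv k$ are the top and bottom layers of an $\Mnat$-convex function.
\item\label{it:flag} (completion) For some bounded M-convex $k$, the quotient $f\cv k\quo g\cv k$ can be refined to a consecutive flag of bounded M-convex functions.
\item\label{it:minmax} (min-max) The gap function is a sum of $d$ min-max functions.
\item\label{it:real} (realizability) For some transversal $k$, the pair $(f\cv k,\,g\cv k)$ is realizable.
\item\label{it:mon} (monodromy) The classes $\omega_1,\dots,\omega_{d-1}$ vanish.
\end{enumerate}
Then \eqref{it:top}--\eqref{it:real} are equivalent and imply \eqref{it:mon}. If $f$ and $g$ have rational values, all five are equivalent.
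\end{theorem}

The theorem applies to longer flags, and its conclusion can be stated within the class of valuated matroids.

\begin{corollary}\label{cor:flags}
Let $f_m\quo\cdots\quo f_0$ be a valuated flag matroid that either is consecutive, or has rational values and uniform underlying matroids. Then $(f_m\cv k,\dots,f_0\cv k)$ is realizable for some transversal $k$. Moreover, after adding parallel elements and taking the union of each constituent with one transversal valuated matroid, the flag becomes the tropicalization of a flag of linear spaces.
\end{corollary}

\subsection{Main Theorems on the role of the values}

Monodromy is an obstruction at infinity, and for rational quotients a coercive $k$ removes it. For irrational quotients even this freedom does not suffice.

\begin{theorem}\label{thm:arithmetic}\leavevmode
\begin{enumerate}[label=(\Alph*)]
\item\label{it:A} (rational values) Let $f\quo g$ be a bounded quotient of corank $d\geq 1$ with rational values. There is a coercive M-convex $k$ such that $f\cv k$ and $g\cv k$ are the top and bottom layers of an $\Mnat$-convex function. It depends only on $E$, on $d$ and on a common denominator of the values.
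\item\label{it:B} (irrational values) Let $u,v>0$ with $u/v$ irrational. There are valuated matroids $f\quo g$ of ranks $7$ and $5$ on $14$ elements, each realizable, with uniform support and values in $\Z u+\Z v$, that have the following property. For no $N\geq1$ and no coercive M-convex $k$ can $f^{\square N}\cv k\quo g^{\square N}\cv k$ be refined to a consecutive flag.
\end{enumerate}
\end{theorem}

So Higgs factorization holds up to coercive convolution over a value group $\Gamma\subseteq\R$ exactly when $\Gamma$ has rational rank at most one. In Section~\ref{sec:two} we attach to a quotient of corank two a family of \emph{leaves}, glued from polyhedra called \emph{plaques}. They account for both obstructions.

\begin{theorem}\label{thm:leaves}
A bounded quotient of corank two, with arbitrary real values, satisfies \eqref{it:top}--\eqref{it:real} of Theorem~\ref{thm:main} if and only if each of its leaves has finitely many plaques.
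\end{theorem}

\subsection{Motivation}

\subsubsection*{Tropical geometry}
The flag Dressian is in general larger than the tropical flag variety~\cite{BEZ}, and tropical linear spaces violate several classical incidence axioms~\cite{Wang,Eur}. A union with a transversal valuated matroid is a stable sum with a Stiefel tropical linear space~\cite{FR}. Corollary~\ref{cor:flags} shows that such a sum, on a parallel extension, removes every obstruction to realizing a rational flag with uniform support.

\subsubsection*{Economics}
Up to sign and homogenization, M-convex functions are strong substitutes valuations, and convolution aggregates agents. Each such valuation is a formal difference of aggregates of unit-demand bids; see \cite{BGKL,LT}. In our language, a single M-convex function is stably realizable. Our results determine how far this principle extends to pairs of agents, one of whom demands more than the other at all prices.

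\subsection{Roadmap}
Section~\ref{sec:conjugates} describes quotients through conjugates. Section~\ref{sec:realizability} proves the equivalence of \eqref{it:top}--\eqref{it:real}. Section~\ref{sec:monodromy} introduces monodromy and proves the rest of Theorem~\ref{thm:main}, together with Corollary~\ref{cor:flags} and Theorem~\ref{thm:arithmetic}\ref{it:A}. Section~\ref{sec:two} treats corank two and proves Theorems~\ref{thm:leaves} and~\ref{thm:arithmetic}\ref{it:B}. Section~\ref{sec:real} turns to real variables.

\section{M-convex functions and their conjugates}\label{sec:conjugates}

\subsection{Basics for conjugates}

A function $f\colon\Z^E\to\R\cup\{\infty\}$ with nonempty effective domain is \emph{M-convex} if for all $x,y\in\dom f$ and all $i$ with $x_i>y_i$ there is $j$ with $x_j<y_j$ and
\[
f(x)+f(y)\geq f(x-e_i+e_j)+f(y+e_i-e_j).
\]
The common value of $x(E)$ on $\dom f$ is the \emph{rank} $\rk f$. Valuated matroids are the M-convex functions with domain in $\{0,1\}^E$. Forgetting one coordinate of an M-convex function gives an \emph{$\Mnat$-convex} function. Its \emph{layers}, the restrictions to the hyperplanes on which $x(E)$ is constant, are M-convex.

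Write $f^p$ for the set of minimizers of $f-\langle p,\cdot\rangle$. We use the following results from \cite[Chapters 6--8]{Murota}, along with the closure of M-convexity under convolution and induction.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For bounded M-convex $f$, the polytopes $\conv f^p$ are integral generalized permutohedra that subdivide $\conv\dom f$. Every $x\in\dom f$ lies in some $f^p$. It lies in $f^p$ if and only if $p_a-p_b\leq f(x+e_a-e_b)-f(x)$ for all $a,b\in E$.
\item\label{F2} The conjugate of a bounded M-convex function is submodular on $\R^E$ and determines the function.
\item\label{F3} (Fenchel duality.) If $f_1,f_2$ are bounded $\Mnat$-convex functions whose domains meet, then $-\min(f_1+f_2)=\min_q(f_1^\bullet(q)+f_2^\bullet(-q))$.
\item\label{F4} (Discrete conjugacy, \cite[Theorem 8.12]{Murota}.) The Legendre transform over $\Z^E$ is an involutive bijection between integer-valued M-convex functions and integer-valued L-convex functions. The latter include every submodular $H\colon\Z^E\to\Z$ for which $H(p+\one)-H(p)$ is constant.
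\end{enumerate}

By \emph{piecewise linear} we mean continuous with locally finitely many affine pieces. The conjugate of a coercive function is piecewise linear, and at a generic $p$ its gradient is the unique point of $f^p$. A function $T$ has \emph{degree} $\delta$ if $T(p+s\one)=T(p)+\delta s$. It is \emph{monotone} if it is nondecreasing in each variable. A monotone function of degree $\delta$ satisfies
\begin{equation}\label{eq:bound}
\delta\min_ip_i\leq T(p)-T(0)\leq\delta\max_ip_i,\qquad 0\leq T(p+e_i)-T(p)\leq\delta .
\end{equation}
In particular $\delta\geq0$, and $T$ is constant if $\delta=0$.

\subsection{Quotients via conjugates}

For valuated matroids, the equivalence of the first two conditions below follows from \cite{BEZ}, as noted in \cite{BLS}.

\begin{lemma}\label{lem:gap}
For bounded M-convex functions $f,g$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
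\item For all $x\in\dom f$, $y\in\dom g$ and $i$ with $y_i>x_i$ there is $j$ with $y_j<x_j$ and $f(x)+g(y)\geq f(x+e_i-e_j)+g(y-e_i+e_j)$.
\item For every $p$, the M-convex set $g^p$ is a quotient of $f^p$.
\item The gap function is monotone.
\item For all $p,q\in\R^E$ we have $f^\bullet(p)+g^\bullet(q)\geq f^\bullet(p\wedge q)+g^\bullet(p\vee q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The implication (i)$\implies$(ii) is part of \cite[Theorem 1.3]{BLS}. At a generic $p$, condition (ii) says that $\nabla f^\bullet\geq\nabla g^\bullet$, which gives (iii). From (iii) and \ref{F2} we get (iv), because
\[
f^\bullet(p)-f^\bullet(p\wedge q)\geq g^\bullet(p)-g^\bullet(p\wedge q)\geq g^\bullet(p\vee q)-g^\bullet(q).
\]

Assume (iv), and suppose that (i) fails for $x,y,i$. Put $\lambda(a,b)=f(x+e_a-e_b)-f(x)$ and $\mu(a,b)=g(y+e_a-e_b)-g(y)$. By the exchange axiom, both satisfy the triangle inequality. Choose $p^0,q^0$ with $x\in f^{p^0}$ and $y\in g^{q^0}$. For large $s$ set
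\[
p_a=\max(-\lambda(i,a),\,p^0_a-s),\qquad q_a=\min(\mu(a,i),\,q^0_a+s).
\]
Then $p_i=q_i=0$, and \ref{F1} gives $x\in f^p$ and $y\in g^q$. Whenever $y_j<x_j$ we have $\lambda(i,j)+\mu(j,i)>0$, so $p_j<q_j$. Add a small positive multiple of $\one$ to $p$. Then $w=p-p\wedge q=p\vee q-q$ is nonnegative, is positive at $i$, and vanishes wherever $y_j<x_j$. Hence
\[
f^\bullet(p\wedge q)+g^\bullet(p\vee q)\geq f^\bullet(p)+g^\bullet(q)+\langle w,y-x\rangle>f^\bullet(p)+g^\bullet(q),
\]
contradicting (iv).
\end{proof}

\begin{lemma}\label{lem:layers}
If an $\Mnat$-convex function $h$ has a coercive top layer, then its layers are coercive and form a consecutive flag.
\end{lemma}

\begin{proof}
Let $x,y\in\dom h$ with $x(E)=y(E)+1$. The exchange axiom at the forgotten coordinate gives $i$ with $h(x)+h(y)\geq h(x-e_i)+h(y+e_i)$. Fixing $x$, we see that coercivity passes from a layer to the one below it. If $x$ and $y$ are the unique minimizers of $h-\langle p,\cdot\rangle$ in their layers, the inequality forces $x=y+e_i$. So the gap function of the two layers is monotone.
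\end{proof}

\subsection{Induction and lifts}

The \emph{induction} of $f$ through a bounded M-convex \emph{linking function} $\gamma$ on $\Z^V\times\Z^E$ is $x\mapsto\min_y(\gamma(x,-y)+f(y))$.

\begin{lemma}\label{lem:induction}
If $f\quo g$ are bounded and their inductions $f',g'$ through $\gamma$ have nonempty domains, then $f'\quo g'$.
\end{lemma}

\begin{proof}
Apply \ref{F3} to $f$ and $y\mapsto\min_x(\gamma(x,-y)-\langle p,x\rangle)$. This gives $f'^\bullet(p)=\min_a(f^\bullet(a)+\gamma^\bullet(p,a))$, and likewise for $g'$. Let $a$ and $b$ attain the minima for $f'^\bullet(p)$ and $g'^\bullet(q)$. By Lemma~\ref{lem:gap}(iv) and the submodularity of $\gamma^\bullet$,
\begin{align*}
f'^\bullet(p)+g'^\bullet(q)&\geq f^\bullet(a\wedge b)+\gamma^\bullet(p\wedge q,a\wedge b)+g^\bullet(a\vee b)+\gamma^\bullet(p\vee q,a\vee b)\\
&\geq f'^\bullet(p\wedge q)+g'^\bullet(p\vee q).\qedhere
\end{align*}
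\end{proof}

\begin{construction}[Matroid lifts]\label{con:lift}
Let $\phi\colon V\to E$ be a surjection with $0\leq x_i\leq|\phi^{-1}(i)|$ for all $x\in\dom f$. The \emph{lift} of $f$ is the valuated matroid
\[
\widetilde f(B)=f\bigl((|B\cap\phi^{-1}(i)|)_{i\in E}\bigr),\qquad B\subseteq V.
\]
It is the induction of $f$ through a linking set from \cite[Section 4]{BLS}, so lifting preserves quotients. Moreover $\widetilde f^\bullet(p\circ\phi)=f^\bullet(p)$.

Lifting also preserves realizability of flags. For each $i$, multiply the block of columns belonging to $i$ by a matrix over the valuation ring that has $|\phi^{-1}(i)|$ columns and generic residues. By the Cauchy--Binet formula, the new maximal minors have the required valuations.
\end{construction}

\section{Stable realizability}\label{sec:realizability}

\subsection{Transversal functions}

The next lemma is the representation of strong substitutes by positive and negative bids; see \cite{BGKL,LT}. We sketch the standard argument, whose first step also appears in \cite{TW}.

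\begin{lemma}\label{lem:bids}
For every bounded M-convex $f$ there are transversal $k_1,k_2$ with $f\cv k_1=k_2$.
\end{lemma}

\begin{proof}
Let $P=\conv\dom f$, and let $\sigma$ range over the cells in \ref{F1} that do not lie in the relative boundary of $P$. The indicator function of $P$ is the sum of those of the $\sigma$, with signs $(-1)^{\dim P-\dim\sigma}$. The same relation holds for the epigraphs of the convex extension of $f$ over these polytopes, cut off at a common large height. Support functions respect linear relations among indicator functions of polytopes, so $f^\bullet=\sum_\sigma\pm(f|_\sigma)^\bullet$.

As $f$ is affine on $\sigma$, the function $(f|_\sigma)^\bullet$ is a translate of the support function of $\sigma$ plus a constant. That support function is an integer combination of the forms $\max_{i\in A}p_i$ by \cite{ABD}. Now move the negative terms to the other side and use \ref{F2}.
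\end{proof}

\subsection{Proof of (1)--(4) in Theorem~\ref{thm:main}}

Lemma~\ref{lem:layers} gives \eqref{it:top}$\implies$\eqref{it:flag}. The intermediate layers are bounded, since the gradients of their conjugates lie between those of the bottom and the top.

\begin{proposition}[\eqref{it:flag}$\implies$\eqref{it:minmax}]\label{prop:elementary}
The gap function of a bounded quotient of corank one is a min-max function.
\end{proposition}

\begin{proof}
It has finitely many pieces, whose gradients are nonnegative integer vectors with sum one. So each piece has the form $p_i+c$. A continuous function on $\R^E$ with finitely many affine pieces is a minimum of maxima of these pieces~\cite{Ovch}.
\end{proof}

\begin{proposition}[\eqref{it:minmax}$\implies$\eqref{it:real}]\label{prop:realize}
Let $f_m\quo\cdots\quo f_0$ be a bounded flag in which the gap function of every step is a sum of min-max functions. Then $(f_m\cv k,\dots,f_0\cv k)$ is realizable for some transversal $k$.
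\end{proposition}

\begin{proof}
For each min-max function that occurs, take the pair $L\supset L'$ of Section~\ref{sec:example}. Start from the direct sum of all the spaces $L$. At each step of the flag, replace $L$ by $L'$ in the summands belonging to that step. Direct sums correspond to convolutions. So by \eqref{eq:hyperplane} we obtain a realizable flag $f'_m\quo\cdots\quo f'_0$ with the same gap functions, in which $f'_m$ is transversal.

Write $f_m\cv k_1=k_2$ as in Lemma~\ref{lem:bids}, and put $k=k_1\cv f'_m$. For each $s$,
\[
(f_s\cv k)^\bullet=f_s^\bullet-f_m^\bullet+k_2^\bullet+f_m'^\bullet=f_s'^\bullet+k_2^\bullet .
\]
Hence $f_s\cv k=f'_s\cv k_2$. This flag is realized by adding a realization of $k_2$ as a direct summand.
\end{proof}

\begin{proposition}[\eqref{it:real}$\implies$\eqref{it:top}]
A realizable pair of corank $d\geq1$ forms the top and bottom layers of an $\Mnat$-convex function.
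\end{proposition}

\begin{proof}
Let $L\supset L'$ realize the pair. Write a basis of $L'$ as the rows of a matrix, and extend it by $d$ rows to a basis of $L$. Append the $d$ unit columns of the new rows, and assign them to a new element $0$. The resulting M-convex function on $\Z^{E\sqcup0}$ restricts to $f_L$ for $x_0=0$ and to $f_{L'}$ for $x_0=d$. Forget $x_0$, and adjust the two constants by adding an affine function of $x(E)$.
\end{proof}

\section{Monodromy}\label{sec:monodromy}

Throughout this section, $f\quo g$ is a bounded quotient of corank $d\geq1$ with gap function $D$, and $n=|E|$.

\subsection{Splitting the gap function}

Fix an integer $R$ larger than the difference of any two finite values of $f$, and of any two finite values of $g$. A set $X\subseteq E$ is \emph{separated} at $p$ if $p_i-p_j\geq R$ for all $i\in X$ and $j\notin X$. The sets separated at $p$ form a chain from $\emptyset$ to $E$.

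\begin{lemma}\label{lem:split}
For each $X\subseteq E$ there is a function $D_X$ of $p|_X$, of degree $\rho(X)$, such that $D-D_X$ depends only on $p|_{E\setminus X}$ wherever $X$ is separated. It is unique up to a constant. For $X\subseteq Y$ there is a monotone function $\Delta_{X,Y}$ of $p|_{Y\setminus X}$, of degree $\rho(Y)-\rho(X)$, with
\[
D_Y-D_X=\Delta_{X,Y}\quad\text{wherever $X$ and $Y$ are separated.}
\]
\end{lemma}

\begin{proof}
If $x\in\dom f$ does not maximize $x(X)$, then $x+e_i-e_j\in\dom f$ for some $i\in X$ and $j\notin X$. So when $X$ is separated at $p$, the set $f^p$ lies in the face of $\dom f$ maximizing $x(X)$. This face is a product of M-convex sets on $X$ and on $E\setminus X$.

Let $x,x+\alpha,x+\beta,x+\alpha+\beta$ lie in the face, where $\alpha$ and $\beta$ are differences of two unit vectors in $X$ and in $E\setminus X$. An exchange between points of the face cannot change $x(X)$. So the exchange axiom, applied to both diagonals, gives
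\[
f(x)+f(x+\alpha+\beta)=f(x+\alpha)+f(x+\beta).
\]
Since M-convex sets are connected by such steps, $f(x)=f'(x|_X)+f''(x|_{E\setminus X})$ on the face. Split $g$ in the same way, and put $D_X=f'^\bullet-g'^\bullet$. Uniqueness follows by fixing $p|_{E\setminus X}$ very low.

Let $X\subsetneq Y$ be separated. Then $D_Y-D_X$ depends only on $p|_Y$. It equals $(D-D_X)-(D-D_Y)$, which depends only on $p|_{E\setminus X}$. Given $p|_{Y\setminus X}$, the other two blocks can be varied independently, so it depends only on $p|_{Y\setminus X}$. With those blocks fixed very high and very low, it differs from $D$ by a constant and is therefore monotone.
\end{proof}

We always take $D_\emptyset=0$ and $D_E=D$. If $X\subseteq Y$ both lie in $\cP_j$, then $\Delta_{X,Y}$ has degree zero, so it is a constant $\omega(X,Y)$. For $X\subseteq Y\subseteq Z$ in $\cP_j$ we have $\omega(X,Y)+\omega(Y,Z)=\omega(X,Z)$. Changing the constants in the $D_X$ changes $\omega$ by a coboundary.

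\begin{definition}
The $j$-th \emph{monodromy class} of $f\quo g$ is the class $\omega_j\in H^1(\cP_j;\R)$ of this cocycle.
\end{definition}

These classes depend only on $D$, so convolution does not change them. The classes $\omega_0$ and $\omega_d$ vanish, because $\cP_0$ has a least element and $\cP_d$ has a greatest one.

\begin{proposition}[\eqref{it:minmax}$\implies$\eqref{it:mon}]
If $D=\tau_1+\dots+\tau_d$ with min-max functions $\tau_s$, then all monodromy classes vanish.
\end{proposition}

\begin{proof}
Write each $\tau_s$ as a minimum of tropical linear forms. Let $S(X)$ be the set of those $s$ for which every form of $\tau_s$ involves a variable from $X$. Suppose that the coordinates in $X$ are far above the others. Then $\tau_s$ depends only on $p|_X$ if $s\in S(X)$, and only on $p|_{E\setminus X}$ otherwise. So we may choose $D_X$ to agree with $\sum_{s\in S(X)}\tau_s$ at such points, and $|S(X)|=\rho(X)$. If $X\subseteq Y$ lie in $\cP_j$, then $S(X)\subseteq S(Y)$ have equal size, and so $\omega(X,Y)=0$.
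\end{proof}

\subsection{Factorization via conjugates}

We construct $\Mnat$-convex functions through their conjugates on the lattice. For a function $H(p,p_0)$ on $\Z^E\times\Z$, write $\partial_iH$ for its forward difference in the coordinate $i\in E\sqcup0$. It is submodular if and only if $\partial_i\partial_jH\leq0$ for all $i\ne j$. Violations within $E$ can be repaired by the familiar device of adding a sufficiently submodular function. The real task is to control the pairs $(i,0)$.

\begin{lemma}\label{lem:criterion}
Let $f,g$ be integer-valued, and let $k$ be an integer-valued coercive M-convex function. Suppose that $H\colon\Z^E\times\Z\to\Z$ has the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} It is monotone of degree $d$.
\item\label{H2} For each $p$, it equals $D(p)$ for $p_0\ll0$ and $dp_0$ for $p_0\gg0$.
\item\label{H3} $\partial_i\partial_0H\leq0$ for all $i\in E$.
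\item\label{H4} $\partial_i\partial_j(H+k^\bullet)\leq0$ for all distinct $i,j\in E$.
\end{enumerate}
Then $f\cv k$ and $g\cv k$ are the top and bottom layers of an $\Mnat$-convex function.
\end{lemma}

\begin{proof}
The function $H+g^\bullet+k^\bullet$ is integer-valued and submodular, and it has a degree. By \ref{F4}, its discrete Legendre transform $h(x,x_0)$ is M-convex. By \ref{H2}, $h$ is infinite unless $0\leq x_0\leq d$. By \ref{H2} and \eqref{eq:bound}, we have $\min_{p_0}H=D$ and $\min_{p_0}(H-dp_0)=0$. So $h(\cdot,0)$ and $h(\cdot,d)$ are the discrete transforms of $f^\bullet+k^\bullet$ and $g^\bullet+k^\bullet$. By \ref{F4} these are $f\cv k$ and $g\cv k$. Now forget $x_0$.
\end{proof}

Note that \ref{H1} and \eqref{eq:bound} imply $\partial_i\partial_jH\leq d$.

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}\ref{it:A}]
Scale the values so that they are integers, and let $H=\max(D(p),dp_0)$. Then \ref{H1} and \ref{H2} are clear. Property \ref{H3} holds because $D$ is monotone and $\max$ is submodular. The function $K(p)=d\sum_{i<j}(p_i-p_j)^2$ has degree zero and satisfies $\partial_i\partial_jK=-2d$. By \ref{F4}, it agrees on the lattice with $k^\bullet$ for an integer-valued M-convex $k$. This $k$ is coercive because $k^\bullet$ is convex, and \ref{H4} holds.
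\end{proof}

\subsection{Proof of (5) in Theorem~\ref{thm:main}}

A bounded $k$ can only repair violations at which $|p_i-p_j|$ is bounded. We therefore need an $H$ that splits wherever the coordinates fall into distant groups.

\begin{proposition}[\eqref{it:mon}$\implies$\eqref{it:top}]\label{prop:sufficient}
Let $f,g$ be integer-valued with vanishing monodromy. For every sufficiently large integer $L$, statement \eqref{it:top} holds for the transversal function $k$ with
\begin{equation}\label{eq:k}
k^\bullet(p)=d\sum_{i<j}\ \sum_{c=-L}^{L}\max(p_i,p_j+c).
\end{equation}
\end{proposition}

The rational case follows by scaling the values.

\begin{proof}
We can choose the $D_X$ to be integer-valued on the lattice, and then $\omega$ is an integer cocycle. An integer $1$-cocycle that is a real coboundary is an integer coboundary. So after adding integers to the $D_X$ we may assume that
\begin{equation}\label{eq:trivial}
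\Delta_{X,Y}=0\quad\text{whenever $X\subseteq Y$ and $\rho(X)=\rho(Y)$,}
\end{equation}
while still $D_\emptyset=0$ and $D_E=D$. Put
\[
C=\max_{X\subseteq Y}|\Delta_{X,Y}(0)|,\qquad M=dn(R+1)+C+1,\qquad T=R+C+Md^2,
\]
and let $L\geq n(2T+2)$. For $(p,p_0)\in\Z^E\times\Z$ define
\begin{align*}
V_X(p,p_0)&=D_X(p)+(d-\rho(X))\,p_0-M\rho(X)(d-\rho(X)),\\
H(p,p_0)&=\max\{V_X(p,p_0)\mid X\text{ is separated at }p\}.
\end{align*}
We verify the hypotheses of Lemma~\ref{lem:criterion}. Call $X$ \emph{well separated} at $p$ if it is separated with $R+1$ in place of $R$. It is then separated at every point $p\pm e_i$.

\emph{Step 1: the maximum is attained by a well separated set.}
Let $X$ attain it. Let $X^-\subseteq X\subseteq X^+$ be the nearest well separated sets, and let $j^-\leq j\leq j^+$ be the values of $\rho$ on these three sets. If $j$ equals $j^-$ or $j^+$, then $X^-$ or $X^+$ also attains the maximum, by \eqref{eq:trivial}.

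Suppose that $j^-<j<j^+$. The coordinates of $p$ in $X^+\setminus X^-$ contain no gap of size $R+1$ or more. So they lie within $n(R+1)$ of any one of them, say $\pi$. By \eqref{eq:bound},
\[
|\Delta_{X^-,X}(p)-(j-j^-)\pi|\leq M-1,\qquad|\Delta_{X,X^+}(p)-(j^+-j)\pi|\leq M-1 .
\]
Write $j=\lambda j^-+(1-\lambda)j^+$. Since $\lambda(j-j^-)=(1-\lambda)(j^+-j)$, we obtain
\begin{align*}
V_X-\lambda V_{X^-}-(1-\lambda)V_{X^+}
&=\lambda\Delta_{X^-,X}-(1-\lambda)\Delta_{X,X^+}-M(j-j^-)(j^+-j)\\
&\leq(M-1)-M<0 .
\end{align*}
This contradicts the choice of $X$.

\emph{Step 2: \ref{H1} and \ref{H2}.}
Each $V_X$ is monotone of degree $d$, because $D_X=\Delta_{\emptyset,X}$. Separation is invariant under adding $\one$, so $H$ has degree $d$. By Step 1, some maximizer at $p$ is still separated at $p+e_i$, so $H$ is monotone. For $p_0\ll0$ a maximizer has $\rho(X)=d$, and for $p_0\gg0$ it has $\rho(X)=0$. Now \eqref{eq:trivial} gives \ref{H2}.

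\emph{Step 3: \ref{H3}.}
Let $X$ and $Y$ be well separated maximizers at $(p,p_0)$ and at $(p+e_i,p_0+1)$. Both are separated at $p$ and at $p+e_i$, and hence they are nested.

If $Y\subseteq X$, use $X$ at $(p+e_i,p_0)$ and $Y$ at $(p,p_0+1)$. This gives
\[
-\partial_i\partial_0H(p,p_0)\geq\Delta_{Y,X}(p+e_i)-\Delta_{Y,X}(p)\geq0 .
\]
If $X\subseteq Y$, use $Y$ at $(p+e_i,p_0)$ and $X$ at $(p,p_0+1)$. This gives
\[
-\partial_i\partial_0H(p,p_0)\geq\rho(Y)-\rho(X)\geq0 .
\]

\emph{Step 4: $\partial_i\partial_jH(p,p_0)=0$ if $p_i-p_j>L$.}
There is a gap of size at least $2T+2$ among the coordinates of $p$ between $p_j$ and $p_i$. Let $Z$ be the set of coordinates above this gap, and let $m=\min_{a\in Z}p_a$. Thus $i\in Z$ and $j\notin Z$. At each of $p$, $p+e_i$, $p+e_j$ and $p+e_i+e_j$, the coordinates in $Z$ are at least $m$ and the others are at most $m-2T$. The following arguments apply to all four points at once.

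Suppose that $p_0\leq m-T$. Let $X\subseteq Z$ be separated, and put $\delta=\rho(Z)-\rho(X)$. If $\delta=0$ then $V_X=V_Z$. Otherwise \eqref{eq:bound} gives
\[
V_Z-V_X\geq\delta(m-p_0)-C-Md^2\geq0 .
\]
So it suffices to maximize over sets $Y\supseteq Z$. For these, $D_Y=D_Z+\Delta_{Z,Y}$, and whether $Y$ is separated depends only on the coordinates outside $Z$. Hence $H-D_Z$ does not depend on $p_i$, while $D_Z$ does not depend on $p_j$.

Suppose instead that $p_0>m-T$. Let $Y\supseteq Z$ be separated, and put $\delta=\rho(Y)-\rho(Z)$. If $\delta=0$ then $V_Y=V_Z$. Otherwise
\[
V_Y-V_Z\leq\delta(m-2T-p_0)+C+Md^2\leq0 .
\]
So it suffices to maximize over subsets of $Z$, and $H$ does not depend on $p_j$. In both cases the mixed difference vanishes.

\emph{Step 5: \ref{H4}.}
The mixed difference $\partial_i\partial_j\max(p_i,p_j+c)$ equals $-1$ if $p_i-p_j=c$, and $0$ otherwise. So $\partial_i\partial_jk^\bullet$ equals $-d$ if $|p_i-p_j|\leq L$, and $0$ otherwise. Together with Step 4 and the bound $\partial_i\partial_jH\leq d$, this gives \ref{H4}.
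\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Flags of valuated matroids}

\begin{proof}[Proof of Corollary~\ref{cor:flags}]
For uniform matroids of ranks $r+d$ and $r$, and $0<j<d$, the poset $\cP_j$ is the antichain of sets of size $r+j$. Its first cohomology vanishes. So under either hypothesis, the gap function of each step is a sum of min-max functions, by Theorem~\ref{thm:main} or Proposition~\ref{prop:elementary}. Proposition~\ref{prop:realize} gives $k$.

Now lift the flag $(f_s\cv k)_s$ along a map $\phi$ with large fibers. By Construction~\ref{con:lift}, the result is the tropicalization of a flag in $\K^V$. The lift of $f_s\cv k$ is the union
\[
B\mapsto\min_{B=B'\sqcup B''}\bigl(\widetilde f_s(B')+\widetilde k(B'')\bigr).
\]
Here $\widetilde f_s$ is a parallel extension of $f_s$. Likewise $\widetilde k$ is a union of valuated matroids of rank one, that is, a transversal valuated matroid.
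\end{proof}

\section{Quotients of corank two}\label{sec:two}

\subsection{Leaves}

Let $D$ be the gap function of a bounded quotient of corank two. By \ref{F1} there is a finite arrangement of hyperplanes $p_i-p_j=c$ such that $D$ is affine on each closed chamber. Fix any such arrangement. On each chamber, $\nabla D$ is either $2e_i$, or $e_i+e_j$ with $i\ne j$. In the second case we call the chamber $C$ \emph{mixed}, and we put $t_C(p)=p_i-p_j$ for a fixed order of $i$ and $j$.

\begin{definition}
A \emph{plaque} is a mixed chamber $C$ together with a nonempty level set of $t_C$ in $C$. A \emph{leaf} is a class of plaques under the equivalence relation generated by having intersecting level sets.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
Suppose that $D=\tau_1+\tau_2$ with min-max functions, and put $\chi=\tau_1-\tau_2$. On a mixed chamber $C$, the gradients of $\tau_1$ and $\tau_2$ are $e_i$ and $e_j$ in some order. So on $C$, the function $\chi$ is a function of $t_C$ with finitely many pieces, all of slope $\pm1$. It is thus constant on each leaf, and takes each value on only finitely many plaques.

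Conversely, suppose that all leaves are finite. In each mixed chamber $C$ mark one plaque, and also mark the plaques whose level is an endpoint of $t_C(\sigma)$ for a facet $\sigma$ of $C$. Then mark all plaques in the leaves of these. Only finitely many plaques are marked. On a mixed chamber $C$, let $\chi_C(p)$ be the distance from $t_C(p)$ to the nearest marked level of $C$. On any other chamber let $\chi_C=0$.

We claim that $\chi_C=\chi_{C'}$ on a common facet $\sigma$. We may assume that $C$ is mixed, with gradient $e_i+e_j$. The two gradients of $D$ differ by a multiple of the normal of $\sigma$.

If this normal is $e_i-e_j$, then $C'$ has the same gradient as $C$ or is not mixed. In either case both functions vanish on $\sigma$.

Otherwise $C'$ is mixed, and $t_{C'}=\pm t_C+\text{const}$ on $\sigma$. This isometry between $t_C(\sigma)$ and $t_{C'}(\sigma)$ matches their marked levels. The endpoints of both intervals are marked, so the nearest marked level can be found inside the interval. This proves the claim.

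The chambers containing a given point are connected through facets containing it. So the $\chi_C$ glue to a continuous function $\chi$ with finitely many pieces. The gradients of $(D\pm\chi)/2$ are unit vectors. As in Proposition~\ref{prop:elementary}, these are min-max functions, and their sum is $D$.
\end{proof}

\subsection{A family on three coordinates}

\begin{construction}\label{con:family}
Let $u,v>0$ and $c\in\R$. On $\R^3$ put
\begin{gather*}
a_1=p_1-c-u,\qquad a_2=p_2-u,\qquad\alpha=\min(a_1,a_2),\\
\ell_1=\max(p_1+u,\,p_2),\qquad\ell_2=\max(p_1+u-v,\,p_2+u),\qquad\beta=\min(\ell_1,\ell_2).
\end{gather*}
Then $\alpha\leq p_2-u<p_2\leq\beta$. Let $\psi$ be the median of $\alpha$, $p_3$ and $\beta$, and set
\[
D=p_1+p_2+p_3-\psi .
\]
The gradients of $\psi$ are unit vectors, so $D$ is monotone of degree two. Using $\psi=\max(\alpha,p_3)+\beta-\max(\beta,p_3)$ and $\min(x,y)=x+y-\max(x,y)$, we get $D=F-G$ with
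\begin{align*}
F&=p_1+p_2+p_3+\max(a_1,a_2,p_3)+\max(\ell_1,\ell_2)+\max(\ell_1,p_3)+\max(\ell_2,p_3),\\
G&=\max(a_1,p_3)+\max(a_2,p_3)+\ell_1+\ell_2+\max(\ell_1,\ell_2,p_3).
\end{align*}
These are the conjugates of transversal functions $f_{u,v,c}\quo g_{u,v,c}$ of ranks $7$ and $5$. Their domains lie in $[0,5]^2\times[0,4]$ and in $[0,4]^2\times[0,3]$. So they lift to a quotient of transversal valuated matroids on $14$ elements.
\end{construction}

\begin{example}\label{ex:monodromy}
In this family $\cP_1$ consists of all nonempty proper subsets of $\{1,2,3\}$, so it is a hexagon. For $p_i\gg p_j\gg p_l$ we have $\psi=p_j+\kappa_{ijl}$, where
\[
\kappa_{123}=-u,\qquad\kappa_{213}=-c-u,\qquad\kappa_{312}=u-v,\qquad\kappa_{132}=\kappa_{231}=\kappa_{321}=0 .
\]
We may take $D_{\{i\}}=p_i$, and $D_{\{i,j\}}=D-p_l$ for $p_l\ll p_i,p_j$. Then $\omega(\{i\},\{i,j\})=-\kappa_{ijl}$, and summing around the hexagon gives
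\[
\omega_1=v-u-c .
\]
Thus the integer quotient with $u=v=c=1$ does not factor after any bounded convolution. The same holds for its matroid lift, since a decomposition of the lifted gap function into min-max functions would restrict to one of $D$.
\end{example}

When the monodromy vanishes, the leaves in this family carry a rotation of a circle. It appears in its classical form as a product of two involutions.

\begin{lemma}\label{lem:rotation}
Let $c=v-u$ and $N\geq1$. Let $T$ be a piecewise linear function on $\R^3$ with integer gradients and odd degree $\delta$, such that $T$ and $ND-T$ are monotone. Put
\[
\chi(t)=(2T-\delta D)(t,0,-u/2),\qquad -2u\leq t\leq2v .
\]
Then all slopes of $\chi$ are odd. Moreover, $\chi$ descends to the circle $\R/2(u+v)\Z$ and is invariant under rotation by $2v$. It suffices to assume monotonicity on a set $\{\max_ip_i-\min_ip_i\leq B\}$, where $B$ depends only on $u$ and $v$.
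\end{lemma}

\begin{proof}
The function $\Xi=2T-\delta D$ has degree zero, so we study it at points $(t,0,z)$. Wherever $\nabla\psi=e_i$, the function $D$ does not depend on $p_i$. Since $0\leq\nabla T\leq N\nabla D$, neither does $\Xi$. In the $(t,z)$-plane, the vectors $e_1,e_2,e_3$ span the directions $(1,0),(1,1),(0,1)$. Write $a(t)$ and $b(t)$ for $\alpha$ and $\beta$ at $(p_1,p_2)=(t,0)$.

In the strip $a(t)\leq z\leq b(t)$ we have $\psi=p_3$. So there $\Xi=\chi(t)$ and $D=t$. In particular the slopes of $\chi$ are odd.

Above the strip, $\psi=\beta$. Its gradient is $e_1$ where $b'=1$ and $e_2$ where $b'=0$. So $\Xi$ is constant along each curve $z=w+t-b(t)$ for as long as the curve stays above the strip, that is, while $2b(t)-t\leq w$. On our interval,
\[
2b(t)-t=\begin{cases}u+|t+u|&\text{for }-2u\leq t\leq0,\\ 2u-v+|t-v|&\text{for }0\leq t\leq2v.\end{cases}
\]
Following these curves from the strip back to the strip gives
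\[
\chi(t)=\chi(-2u-t)\ \text{ on }[-2u,0],\qquad\chi(t)=\chi(2v-t)\ \text{ on }[0,2v].
\]
In particular $\chi(-2u)=\chi(0)=\chi(2v)$.

Below the strip, $\Xi$ is likewise constant along $z=w+t-a(t)$ while $w\leq2a(t)-t=-|t-c|-c-2u$. This gives $\chi(t)=\chi(2c-t)$. Composing the reflections yields $\chi(t)=\chi(t+2v)$ on $[-2u,0]$ and $\chi(t)=\chi(t-2u)$ on $[0,2v]$, which is the stated rotation. All the curves used lie in a bounded part of the plane.
\end{proof}

\begin{proposition}\label{prop:segment}
Let $c=v-u$. The quotient $f_{u,v,c}\quo g_{u,v,c}$ satisfies \eqref{it:top}--\eqref{it:real} of Theorem~\ref{thm:main} if and only if $u/v$ is rational. If $u$ and $v$ are coprime integers, then for every $k$ as in \eqref{it:flag} the first coordinate ranges over an interval of length at least $u+v-5$ on $\dom k$.
\end{proposition}

\begin{proof}
If $u/v$ is rational, scale the values and apply Example~\ref{ex:monodromy} and Theorem~\ref{thm:main}. Conversely, let $m$ be the middle function of a flag as in \eqref{it:flag}. Apply Lemma~\ref{lem:rotation} to $T=m^\bullet-G-k^\bullet$. If $u/v$ were irrational, the rotation would have dense orbits. Then $\chi$ would be constant, although its slopes are odd.

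If $u$ and $v$ are coprime integers, then $\chi$ has period $2$ on the circle. So it has at least $u+v-1$ local maxima in $(-2u,2v)$. At each of them the slope of $T$ drops along the line $(t,0,-u/2)$. As $m^\bullet$ is convex, the slope of $G+k^\bullet$ rises there. These slopes are first coordinates of points in $\dom g_{u,v,c}+\dom k$, and the first summand contributes a range of at most $4$.
\end{proof}

On the segment $u+v=1$, $c=v-u$, stable realizability therefore holds exactly at the rational points. The proposition also shows that $L$ in \eqref{eq:k} cannot be bounded in terms of the two domains.

\subsection{An irrational quotient with uniform support}

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}\ref{it:B}]
Let $\widetilde f\quo\widetilde g$ be the lift of Construction~\ref{con:family}, with $c=v-u$, along $\phi\colon V\to\{1,2,3\}$ with $|V|=14$. Choose $B\in\Z u$ large enough for Lemma~\ref{lem:rotation}. For sets $X\subseteq V$ of size $7$ and $5$ respectively, put
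\[
f(X)=\min_Y\bigl(\widetilde f(Y)+B|X\setminus Y|\bigr),\qquad g(X)=\min_Y\bigl(\widetilde g(Y)+B|X\setminus Y|\bigr).
\]
These are the inductions through the complete bipartite graph on two copies of $V$, with weight $0$ on the diagonal and $B$ elsewhere. So they are valuated matroids with uniform support and values in $\Z u+\Z v$, and $f\quo g$ by Lemma~\ref{lem:induction}. Each is realized by multiplying a realization of the lift with a generic matrix whose valuations are these weights.

If the coordinates of $q\in\R^V$ differ by at most $B$, then $q(X)-B|X\setminus Y|\leq q(Y)$ whenever $|X|=|Y|$. So $f^\bullet(q)=\widetilde f^\bullet(q)$, and likewise for $g$. Hence
\[
(f^\bullet-g^\bullet)(p\circ\phi)=D(p)\qquad\text{whenever }\max_ip_i-\min_ip_i\leq B .
\]
Suppose that $f^{\square N}\cv k\quo m\quo g^{\square N}\cv k$, where the second quotient has corank one. Then Lemma~\ref{lem:rotation} applies to $T(p)=(m^\bullet-Ng^\bullet-k^\bullet)(p\circ\phi)$. It gives a continuous function on a circle that has odd slopes and is invariant under an irrational rotation. This is impossible.
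\end{proof}

\section{Generalizing to non-integral factorizations}\label{sec:real}

Quotients of generalized permutohedra factor without any integrality assumption \cite[Section 6]{BLS}. One might hope that quotients of functions factor too, once the intermediate layers may have non-integral vertices. A polyhedral convex function on $\R^E$ with bounded domain is \emph{$\Mnat$-convex} if all cells of its induced subdivision are generalized polymatroids. The edges of these cells have directions $e_i$ or $e_i-e_j$.

\begin{theorem}
Let $f\quo g$ be a bounded quotient of corank two. If the convex extensions of $f$ and $g$ are the top and bottom layers of a polyhedral $\Mnat$-convex function $h$, then \eqref{it:top}--\eqref{it:real} of Theorem~\ref{thm:main} hold. In particular, no such $h$ exists for the integer quotient $f_{1,1,1}\quo g_{1,1,1}$, or for the quotients of Theorem~\ref{thm:arithmetic}\ref{it:B}.
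\end{theorem}

\begin{proof}
Choose $\varepsilon>0$ such that no vertex of the subdivision of $h$ has coordinate sum in $(\rk g,\rk g+\varepsilon]$. Let $h_\varepsilon$ be the restriction of $h$ to $x(E)=\rk g+\varepsilon$.

Suppose that a minimizer $h^{p+s\one}$ contains two points with the same coordinate sum. Then $p$ lies on one of finitely many hyperplanes, determined by the cells. So for generic $p$, each of these minimizers is a vertex or an edge with direction some $e_i$. As $s$ runs from $-\infty$ to $\infty$, they form a coordinatewise increasing path from $\nabla g^\bullet(p)$ to $\nabla f^\bullet(p)$. This path meets the level $\rk g+\varepsilon$ on its first edge, in the point $\nabla h_\varepsilon^\bullet(p)$.

Hence $\tau=(h_\varepsilon^\bullet-g^\bullet)/\varepsilon$ has gradient $e_i$ at $p$, for some $i$ in the support of $\nabla D(p)$. So $\tau$ and $D-\tau$ have finitely many pieces, all with unit vectors as gradients. They are therefore min-max functions.
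\end{proof}

\begin{question}
Is there a dynamical criterion for stable realizability of real-valued quotients of corank at least three? For a fixed quotient of M-convex sets, which classes in $\bigoplus_jH^1(\cP_j;\R)$ occur as monodromy?
\end{question}

\begin{thebibliography}{BGKL19}
\small

\bibitem[ABD10]{ABD} F.~Ardila, C.~Benedetti and J.~Doker, \emph{Matroid polytopes and their volumes}, Discrete Comput. Geom. 43 (2010), 841--854.

\bibitem[BGKL19]{BGKL} E.~Baldwin, P.~W.~Goldberg, P.~Klemperer and E.~Lock, \emph{Solving strong-substitutes product-mix auctions}, arXiv:1909.07313.

\bibitem[BL90]{BL} J.~Benaloh and J.~Leichter, \emph{Generalized secret sharing and monotone functions}, Advances in Cryptology, CRYPTO '88, Springer, 1990, 27--35.

\bibitem[BLS26]{BLS} M.-C.~Brandenburg, G.~Loho and B.~Smith, \emph{Quotients of M-convex sets and M-convex functions}, Combinatorial Theory 6(1) (2026), Paper No.~14; arXiv:2403.07751.

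\bibitem[BEZ21]{BEZ} M.~Brandt, C.~Eur and L.~Zhang, \emph{Tropical flag varieties}, Adv. Math. 384 (2021), 107695.

\bibitem[DW92]{DW} A.~W.~M.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. 93 (1992), 214--250.

\bibitem[Eur26]{Eur} C.~Eur, \emph{Partial flags of tropical linear spaces may not complete}, arXiv:2611.23785.

\bibitem[FR15]{FR} A.~Fink and F.~Rinc\'on, \emph{Stiefel tropical linear spaces}, J. Combin. Theory Ser. A 135 (2015), 291--331.

\bibitem[Hig68]{Higgs} D.~A.~Higgs, \emph{Strong maps of geometries}, J. Combin. Theory 5 (1968), 185--191.

\bibitem[JL24]{JL} M.~Jarra and O.~Lorscheid, \emph{Flag matroids with coefficients}, Adv. Math. 436 (2024), 109396.

\bibitem[LT17]{LT} B.~Lin and N.~M.~Tran, \emph{Linear and rational factorization of tropical polynomials}, arXiv:1707.03332.

\bibitem[Mur03]{Murota} K.~Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

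\bibitem[Ovc02]{Ovch} S.~Ovchinnikov, \emph{Max-min representation of piecewise linear functions}, Beitr\"age Algebra Geom. 43 (2002), 297--302.

\bibitem[TW22]{TW} N.~M.~Tran and J.~Wang, \emph{Minimal representations of tropical rational functions}, arXiv:2205.05647.

\bibitem[Wan24]{Wang} J.~Wang, \emph{Lorentzian polynomials and the incidence geometry of tropical linear spaces}, arXiv:2412.12059.

\end{thebibliography}

\end{document}
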